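\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of a solvability criterion]{A Short Proof of the Solvability Criterion \\ by the Sum of Element Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D60, 20D10}
\keywords{Sum of element orders, solvable group, solvable radical.}

\begin{abstract}
Write $\psi(G)$ for the sum of the orders of the elements of a finite group $G$. Herzog, Longobardi and Maj conjectured, and Baniasad Azad and Khosravi proved, that $G$ is solvable whenever $\psi(G)>\frac{211}{1617}\psi(C_{|G|})$. We give a short proof, based on one inequality for the cosets of a solvable normal subgroup. Beyond basic group theory, it uses only the classical description of the simple groups of order at most $500$. It also yields the known characterization of the non-solvable groups that attain the bound.
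\end{abstract}

\maketitle

\section{\bf Introduction}

Throughout, groups are finite, $C_n$ is a cyclic group of order $n$, and $o(g)$ is the order of $g$. For a subset $X$ of a group, put $\psi(X)=\sum_{g\in X}o(g)$. Amiri, Jafarian Amiri and Isaacs \cite{AJI} showed that $\psi(G)\leq\psi(C_{|G|})$, with equality only for cyclic $G$. Herzog, Longobardi and Maj \cite{HLM} showed that $\psi(G)\geq\psi(C_{|G|})/6.68$ forces $G$ to be solvable. They predicted that the best constant comes from $\psi(A_5)=211$ and $\psi(C_{60})=1617$:

\smallskip
\noindent\textbf{Conjecture.} \textit{Every group $G$ of order $n$ with $\psi(G)>\frac{211}{1617}\psi(C_n)$ is solvable.}
\smallskip

Baniasad Azad and Khosravi \cite{BK} proved this by finding a cyclic subgroup of small index and examining the possible indices for each set of prime divisors of $n$. Their argument uses the Feit--Thompson theorem, the classification of the simple groups of order prime to $3$, M.~Hall's theorems on Sylow numbers, Lucchini's theorem, several earlier solvability criteria and the Schur multiplier of $A_5$. Bahri, Khosravi and Akhlaghi \cite{BKA} settled the case of equality by a second analysis of the same kind.

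The proof below needs none of these tools. We estimate $\psi$ separately on each coset of the solvable radical $R$ (Lemma \ref{coset}). The estimate depends only on $|R|$ and on the order of the coset in $G/R$, so no extension has to be identified. If $G/R\cong A_5$, it gives the sharp constant directly. For every other non-trivial quotient $G/R$, a rough bound on element orders gives the smaller constant $1/8$.

The ingredients have the following origins. Lemma \ref{coset} refines, for solvable $R$, the inequality $\psi(G)\leq|R|^2\psi(G/R)$ of \cite[Proposition 2.6]{HLM}, and it contains the inequality of \cite[Corollary B]{AJI}. Its proof is a numerical form of the coset argument by which Ladisch \cite{Lad} compared element orders in solvable and cyclic groups. Lemma \ref{root} is a special case of a theorem of Chermak and Delgado \cite{CD}; it plays the part that Lucchini's theorem has in \cite{BK}, and we include its proof. The lower estimate for $\psi(C_n)$ and the use of an element of largest order are as in \cite{HLM,BK}. Reducing to small groups with trivial solvable radical is a familiar strategy; see \cite{Harm} for a recent instance.

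The only outside result needed for the conjecture is the following. The list is due to H\"older and Cole \cite{Hol,Cole}, and the remaining facts can be found in \cite{Atlas}.

\begin{lemma}\label{small}
The non-Abelian simple groups of order at most $500$ are $A_5$, ${\rm PSL}(2,7)$ and $A_6$. The first two have automorphism groups $S_5$ and ${\rm PGL}(2,7)$, respectively. Moreover:
\[
\begin{array}{c|cccc}
H & S_5 & {\rm PSL}(2,7) & {\rm PGL}(2,7) & A_6\\ \hline
|H| & 120 & 168 & 336 & 360\\
\max_{h\in H}o(h) & 6 & 7 & 8 & 5
\end{array}
\]
\end{lemma}

\begin{notation}
The letters $p$ and $\ell$ denote primes, and $n_p$ is the largest power of $p$ dividing $n$. Recall that $\psi(C_{p^a})=(p^{2a+1}+1)/(p+1)$ and that $\psi$ is multiplicative on direct products of groups of coprime orders. We put
\[
t_p(n)=\frac{\psi(C_{n_p})}{n_p^2}=\frac{p+n_p^{-2}}{p+1},
\qquad
\delta(n)=\prod_{p\mid n}\frac{p+1}{p}.
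\]
Then $t_p(n)=1$ if and only if $p\nmid n$, and
\begin{equation}\label{cyc}
\psi(C_n)=n^2\prod_p t_p(n),\qquad \frac{p}{p+1}<t_p(n)\leq1.
\end{equation}
If $q$ is a power of $p$, the definition also gives
\begin{equation}\label{step}
q^2t_p(qn)=t_p(n)+\frac{p(q^2-1)}{p+1}.
\end{equation}
\end{notation}

\section{\bf Preliminary Results}

\begin{lemma}\label{coset}
Let $R$ be a solvable normal subgroup of $G$, let $r=|R|$, and let $X$ be a coset of $R$ which has order $k$ as an element of $G/R$. Then
\[
\psi(X)\leq kr^2\prod_{\ell\nmid k}t_\ell(r).
\]
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=1$ being clear. For $r>1$, choose a chief factor $R/N$ of $G$. It is an elementary Abelian $p$-group, of order $q\geq p$, say. Put
\[
s=|N|,\qquad B=ks^2\prod_{\ell\nmid kp}t_\ell(s).
\]
Since $r=qs$ and $t_\ell(r)=t_\ell(s)$ for $\ell\neq p$, the required bound is $q^2B$ if $p\mid k$, and $q^2t_p(r)B$ if $p\nmid k$.

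The set $X$ is a union of $q$ cosets of $N$, each of order $k$ or $kp$ in $G/N$. By induction, each contributes at most $pB$ to $\psi(X)$. Hence $\psi(X)\leq qpB\leq q^2B$, which settles the case $p\mid k$.

If $p\nmid k$, then the $p$-part of an element of $X$ lies in $R$, so its $p'$-part $y$ lies in $X$. The coset $yN$ has order $k$, and by induction it contributes at most $t_p(s)B$. Using $q\geq p$ and (\ref{step}), we obtain
\[
\psi(X)\leq\bigl(t_p(s)+p(q-1)\bigr)B\leq q^2t_p(r)B. \qedhere
\]
\end{proof}

\begin{lemma}[Chermak--Delgado]\label{root}
If $H$ has no non-trivial Abelian normal subgroup, then $o(h)^2\leq|H|$ for all $h\in H$.
\end{lemma}

\begin{proof}
We follow \cite[Section 1G]{Isa}. For $A\leq H$, put $\mu(A)=|A||C_H(A)|$. Applying the inequality $|U||V|\leq|U\cap V||\langle U,V\rangle|$ to two subgroups $A,B$ and then to their centralizers gives
\[
\mu(A)\mu(B)\leq\mu(A\cap B)\,\mu(\langle A,B\rangle).
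\]
So the subgroups maximizing $\mu$ are closed under intersection, and the least of them, $M$, is normal in $H$. As $\mu(C_H(M))\geq\mu(M)$, we have $M\leq C_H(M)$. Thus $M$ is Abelian, and so $M=1$. Consequently $o(h)^2\leq\mu(\langle h\rangle)\leq\mu(1)=|H|$.
\end{proof}

\begin{lemma}\label{top}
Let $H$ be a group of order $m>1$ with no non-trivial Abelian normal subgroup. If $H\not\cong A_5$, then $\psi(H)\leq m^2/(8\delta(m))$.
\end{lemma}

\begin{proof}
Suppose not, and let $e$ be the largest element order in $H$. Since $\psi(H)\leq me$, Lemma \ref{root} gives
\begin{equation}\label{index}
\sqrt m\leq m/e<8\delta(m).
\end{equation}
Therefore $\prod_{p\mid m}p^3/(p+1)^2\leq m/\delta(m)^2<64$. The factor $p^3/(p+1)^2$ equals $8/9$ for $p=2$ and exceeds $p-2$ for odd $p$. As $\frac89\cdot1\cdot3\cdot5\cdot9>64$, at most four primes divide $m$. Hence
\[
m<64\Bigl(\frac32\cdot\frac43\cdot\frac65\cdot\frac87\Bigr)^2<500.
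\]

A minimal normal subgroup $S$ of $H$ is non-Abelian, and it is simple because $m<60^2$. The normal subgroup $C_H(S)$ has order at most $m/|S|<9$, so it is solvable and hence trivial. Thus $S\leq H\leq{\rm Aut}(S)$, and $H=S$ if $S\cong A_6$, since $m<720$. It follows that $H$ appears in the table of Lemma \ref{small}. In each column $m/e\geq20$, while $m$ has three prime divisors, so that $8\delta(m)\leq8\cdot\frac{12}{5}<20$. This contradicts (\ref{index}).
\end{proof}

\section{\bf Proof of the Conjecture}

\begin{proof}[Proof of the conjecture]
Let $G$ be a non-solvable group of order $n$. We must show that $\psi(G)\leq\frac{211}{1617}\psi(C_n)$. Let $R$ be the largest solvable normal subgroup of $G$, and put $H=G/R$, $r=|R|$ and $m=|H|$. Then $m>1$, and $H$ has no non-trivial Abelian normal subgroup.

\smallskip
\textbf{Case 1.} Suppose that $H\not\cong A_5$. We sum Lemma \ref{coset} over the cosets of $R$, discarding the factors $t_\ell(r)\leq1$ with $\ell\mid m$. For the other primes, $t_\ell(r)=t_\ell(n)$. Lemma \ref{top} and (\ref{cyc}) now give
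\[
\psi(G)\leq\psi(H)\,r^2\prod_{\ell\nmid m}t_\ell(n)
\leq\frac{n^2}{8}\prod_{\ell\mid m}\frac{\ell}{\ell+1}\prod_{\ell\nmid m}t_\ell(n)
<\frac18\psi(C_n).
\]
This suffices, because $\frac18<\frac{211}{1617}$.

\smallskip
\textbf{Case 2.} Suppose that $H\cong A_5$. Define $a,b,c\geq0$ by
\[
1+a=\frac1{t_2(r)},\qquad 1+b=\frac1{t_3(r)},\qquad 1+c=\frac1{t_5(r)}.
\]
By (\ref{cyc}), the bound in Lemma \ref{coset} equals $k\psi(C_r)/\prod_{\ell\mid k}t_\ell(r)$. The group $A_5$ has $1$, $15$, $20$ and $24$ elements of orders $1$, $2$, $3$ and $5$, respectively, so
\begin{equation}\label{upper}
\frac{\psi(G)}{\psi(C_r)}\leq 211\Bigl(1+\frac{30}{211}a+\frac{60}{211}b+\frac{120}{211}c\Bigr).
\end{equation}
Since $n=60r$, formulas (\ref{cyc}) and (\ref{step}), with $q=4,3,5$, give
\begin{equation}\label{lower}
\begin{split}
\frac{\psi(C_n)}{\psi(C_r)}&=(11+10a)(7+6b)(21+20c)\\
&\geq1617\Bigl(1+\frac{10}{11}a+\frac67b+\frac{20}{21}c\Bigr).
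\end{split}
\end{equation}
Each of $a,b,c$ has a smaller coefficient in the bracket of (\ref{upper}) than in the last bracket of (\ref{lower}). Hence $\psi(G)/211\leq\psi(C_n)/1617$.
\end{proof}

The same computation recovers the main theorem of \cite{BKA}.

\begin{remark}
A non-solvable group $G$ satisfies $\psi(G)=\frac{211}{1617}\psi(C_{|G|})$ if and only if $G\cong A_5\times C_r$ with $\gcd(r,30)=1$.

Indeed, equality can occur only in Case 2, and there it forces $a=b=c=0$, that is, $\gcd(r,30)=1$. It also forces equality in Lemma \ref{coset} for every coset of $R$. In particular $\psi(R)=\psi(C_r)$, so $R$ is cyclic by the theorem of \cite{AJI} quoted in the introduction. Then $G/C_G(R)$ is an Abelian quotient of $A_5$, so $R$ is central. By the Schur--Zassenhaus theorem, the normal Hall subgroup $R$ has a complement, and therefore $G\cong A_5\times C_r$. The converse, noted in \cite{BK}, follows from the multiplicativity of $\psi$.
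\end{remark}

\end{document}
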